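\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wdw}{\wedge\dots\wedge}
\newcommand{\resc}[1]{\langle #1\rangle}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of Goncharov's conjecture\\ in next to Milnor degree}
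\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolbachan proved that, for a field of characteristic zero, the polylogarithmic complex of weight $m$ computes rational motivic cohomology in degree $m-1$. We give a short proof of this theorem, including its precise form in terms of Totaro cycles. The proof is an induction on the weight. Surjectivity comes from rescaling one coordinate of a cycle, and injectivity from doing this twice.
\end{abstract}

\tableofcontents

\section{Introduction}

The rational motivic cohomology of a field $F$ is given by S.~Bloch's higher Chow groups: $H^{j,m}(\Spec F,\Q)\cong CH^m(F,2m-j)\otimes\Q$, see \cite{Bl86,Vo}. From now on all fields have characteristic zero and all abelian groups are tensored with $\Q$.

A.~Goncharov \cite{Go} conjectured that the same groups are computed by his polylogarithmic complex $\Gamma(F,m)$, which lies in degrees $1,\dots,m$. For $j=m$ this is a theorem of Nesterenko--Suslin and Totaro \cite{NS,To}, and for $(j,m)=(1,2)$ it is a theorem of A.~Suslin \cite{Su91}. V.~Bolbachan \cite{Bo} settled the case $j=m-1$:

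\begin{theorem}\label{th:first}
For every field $F$ of characteristic zero and every $m\ge2$ there is a canonical isomorphism
$$H^{m-1}(\Gamma(F,m))\cong H^{m-1,m}(\Spec F,\Q).$$
\end{theorem}

For $m=3$, Kupers, Rudenko and Sierra \cite{KRS} have since found another proof, based on the homology of general linear groups. Our aim is to give a short proof for all $m$. We first describe the isomorphism.

Let $B_2(F)$ be the vector space with generators $\{a\}$, $a\in\PP^1(F)$, and relations
$$\{0\}=\{1\}=\{\infty\}=0,\qquad \sum_{i=1}^5(-1)^i\{c.r.(x_1,\dots,\wh{x_i},\dots,x_5)\}=0,$$
where the points $x_i\in\PP^1(F)$ are distinct and $c.r.(a,b,c,d)=\frac{(a-c)(b-d)}{(a-d)(b-c)}$. For $m\geq 2$ put
$$P_m(F)=\bigl(B_2(F)\otimes\Lambda^{m-2}F^\times\bigr)\big/\bigl\langle\{a\}\otimes a\wedge c_4\wdw c_m\bigr\rangle ,$$
and put $P_1(F)=0$. The canonical truncation $\tau_{\ge m-1}\Gamma(F,m)$ is the complex
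$$\delta\colon P_m(F)\to\Lambda^mF^\times,\qquad \delta(\{a\}\otimes c)=a\wedge(1-a)\wedge c .$$

On the side of cycles, let $\square=\PP^1\setminus\{1\}$, and let $\N^m_n(F)$ be the space of alternating admissible cycles of codimension $m$ on $\square^n_F$ (see Section \ref{sub:chow}). Let $M_m(F)\subset\N^m_{m+1}(F)$ be spanned by the \emph{negligible} curves $Y\times(c_2,\dots,c_m)$, where $Y\in\N^1_2(F)$ and $c_i\in F^\times$. Define a complex $\widetilde\N(F,m)$ in degrees $m-1$ and $m$ by
$$D_m(F):=\N^m_{m+1}(F)\big/\bigl(d\N^m_{m+2}(F)+M_m(F)\bigr)\ \xrightarrow{\ d\ }\ \N^m_m(F)\big/dM_m(F).$$
For $a\in F^\times$, the \emph{Totaro curve} $\rho(a)\subset\square^3$ is parametrized by $x\mapsto(x,1-x,1-a/x)$. Put
$$\T(\{a\}\otimes c_3\wdw c_m)=\rho(a)\times(c_3,\dots,c_m),\qquad \T(c_1\wdw c_m)=(c_1,\dots,c_m).$$
Theorem \ref{th:first} is contained in the following precise statement, also due to Bolbachan.

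\begin{theorem}\label{th:second}
Let $F$ be a field of characteristic zero and $m\ge 2$. The cohomology groups of $\widetilde\N(F,m)$ are $CH^m(F,m+1)$ and $CH^m(F,m)$, and the above formulas define a quasi-isomorphism
$$\T\colon\tau_{\ge m-1}\Gamma(F,m)\to\widetilde\N(F,m).$$
If $F$ is algebraically closed, then $\T$ is an isomorphism of complexes.
\end{theorem}

\subsection{The idea of the proof}

By Galois descent it suffices to treat an algebraically closed field $k$. Regard an element over $k(s)$ as a path between its specializations at $s=0$ and $s=1$. Suppose that $\T$ is bijective in weight $m-1$. Comparing residues, we find that in weight $m$ every path in $D_m$ lifts to a path in $P_m$, uniquely up to constants.

Now take a cycle and multiply one of its affine coordinates by $s$. This gives a path from a degenerate cycle to the given one. Lifting this path, we see that $\T$ is surjective.

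An element $x\in\ker\T$ is joined to $0$ by a path in $P_m$, and the image of this path is a loop of cycles. A second rescaling fills the loop with a square. By surjectivity the square lifts to $P_m$, and the lift is constant along three sides. It follows that $x=0$, provided that the two iterated specializations agree at each corner. This is checked on a toric blow-up.

The proof in \cite{Bo} goes through an auxiliary complex of varieties up to alterations (see also \cite{Bo23}). It compares that complex with Bloch's by a series of moving lemmas, and inverts $\T$ by constructing lifted reciprocity maps, their norms, and a two-dimensional reciprocity law. None of these steps is needed here, and no result of \cite{Bo} is used. We rely on the standard properties of higher Chow groups, including Bloch's localization theorem, and on D.~Rudenko's homotopy invariance theorem \cite{Ru}. The latter concerns the complex $\Gamma$ alone. It is also an input of \cite{Bo}, where it serves the same two purposes: Galois descent and the study of $k(s)$.

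The general plan of comparing two theories by induction on the weight, and then contracting what is left over, comes from Suslin--Voevodsky \cite{SV}, Geisser--Levine \cite{GL} and Kahn \cite{Ka}. The rescaling is an elementary substitute for Suslin's rational contractibility \cite{Su03}. Negligible cycles and the five-term relation for Totaro curves go back to Gangl and M\"uller-Stach \cite{GM}.

\subsection{The structure of the paper}

Section \ref{sec:prelim} states the results that we quote and draws two easy consequences. Section \ref{sec:res} defines residues on $D_m$ and the rescaling of cycles. Section \ref{sec:T} shows that $\T$ is well-defined and commutes with residues, and Section \ref{sec:corner} deals with corners. The induction is carried out in Section \ref{sec:main}.

\section{List of notations}
\begin{itemize}\setlength{\itemsep}{0pt}
\item $k$ -- an algebraically closed field; $\ol F$ -- an algebraic closure of $F$.
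\item $H_m(F)$ -- the kernel of $\delta$ on $P_m(F)$. For $m\geq2$ it is $H^{m-1}(\Gamma(F,m))$.
\item $\wh P_m(F)$, $\wh D_m(F)$ -- the invariants of $\Gal(\ol F/F)$ in $P_m(\ol F)$, $D_m(\ol F)$.
\item $[Z]$ -- the class of a cycle $Z$ in $D_m$ or in $\wh D_m$.
\item $\partial_v$, $\spe_v$ -- the residue and the specialization at a valuation $v$.
\item $x|_{s=a}$ -- the specialization of $x$ at $s=a$, taken with the uniformizer $s-a$.
\item $Z_v$ -- the reduction of a cycle $Z$ at $v$; $Z\resc t$ -- the cycle $Z$ rescaled by $t$.
\end{itemize}
An element over an extension of $k$ is called \emph{constant} if it comes from $k$. All our Galois actions have finite orbits, so taking invariants is exact.

\section{Preliminary definitions and lemmas}\label{sec:prelim}

\subsection{The polylogarithmic complex}

For $x\in P_m(F)$ and $c\in F^\times$, let $x\cdot c\in P_{m+1}(F)$ be obtained by appending $\wedge\, c$. Let $v$ be a discrete valuation of $F$ with uniformizer $\pi$ and residue field $\kappa$. Goncharov's residue map $\partial_v\colon P_m(F)\to P_{m-1}(\kappa)$, see \cite{Go,Ru}, sends $H_m$ to $H_{m-1}$. With our choice of sign it is determined by
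\begin{equation}\label{eq:resP}
\partial_v(\{a\}\otimes u_3\wdw u_{m-1}\wedge f)=v(f)\,\{\bar a\}\otimes\bar u_3\wdw\bar u_{m-1},
\end{equation}
where the $u_i$ are units and $\bar a\in\PP^1(\kappa)$. The specialization $\spe_v(x)=\partial_v(x\cdot\pi)$ replaces $\{a\}$ by $\{\bar a\}$, and each factor $c$ by the residue class of $c\pi^{-v(c)}$.

Extend $v$ to a $\Q$-valued valuation of $\ol F$. The same formulas define $\partial_v$ and $\spe_v$ over $\ol F$. They send $\wh P_*(F)$ to $\wh P_*(\kappa)$, and on $\wh P_*(F)$ they do not depend on the extension, because any two extensions are conjugate.

\begin{theorem}[Rudenko {\cite[Theorem 1.2]{Ru}}]\label{th:Rudenko}
For any field $F$ and $m\ge2$ the sequence
$$0\to H_m(F)\to H_m(F(s))\xrightarrow{(\partial_p)}\bigoplus_p H_{m-1}(F[s]/p)\to0$$
is exact, where $p$ runs over the monic irreducible polynomials.
\end{theorem}

For $m=2$ the last term is zero, and the statement is a consequence of \cite{Su91}; see \cite[Section 4.2]{Ru}. The argument of Bass and Tate \cite{BT} now gives descent.

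\begin{corollary}\label{cor:descent}
$H_m(F)=H_m(\ol F)^{\Gal(\ol F/F)}$.
\end{corollary}

\begin{proof}
It suffices to treat a finite Galois extension $L=F(\alpha)$. Let $p$ be the minimal polynomial of $\alpha$. For $x\in H_m(L)$ choose $\xi\in H_{m+1}(F(s))$ with residue $x$ at $p$ and no other finite residues. Put $Nx=-\partial_\infty\xi\in H_m(F)$; this does not depend on $\xi$. If $x$ comes from $x_0\in H_m(F)$, we may take $\xi=x_0\cdot p$, so $Nx=[L:F]x_0$. For any $x$, the element $\xi-\sum_\sigma\sigma x\cdot(s-\sigma\alpha)$ of $H_{m+1}(L(s))$ has no finite residues, so it comes from $L$. Its residue at infinity therefore vanishes, which says that $Nx$ maps to $\sum_\sigma\sigma x$ in $H_m(L)$. These two formulas give the claim.
\end{proof}

\subsection{Higher Chow groups}\label{sub:chow}

The faces of $\square^n$ are obtained by setting some coordinates $z_i$ equal to $0$ or $\infty$. A cycle on $\square^n_S$ is \emph{admissible} if its components meet all faces properly. It is \emph{degenerate} if it is a combination of pullbacks along coordinate projections. The space $\N^m_n(S)$ consists of admissible cycles of codimension $m$, modulo degenerate cycles and the relations $\sigma Z=\sgn(\sigma)Z$ for $\sigma\in S_n$. Equivalently, a cycle $Z$ vanishes in $\N^m_n$ if and only if $\alt Z=\frac1{n!}\sum\sgn(\sigma)\sigma Z$ is degenerate. The differential is $d=\sum(-1)^{i+1}(\partial_{i,0}-\partial_{i,\infty})$, where $\partial_{i,\varepsilon}$ is the intersection with $z_i=\varepsilon$. A point with a coordinate equal to $1$ stands for the zero cycle.

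We use the following standard facts.
\begin{enumerate}
\item[(C1)] The complex $\N^m_*(F)$ computes $CH^m(F,*)$, and the product of cycles makes $\bigoplus_m\N^m_*(F)$ a graded commutative dg-algebra \cite[Theorems 4.7, 4.11]{Le}, \cite{BK}. (These sources also alternate under $z_i\mapsto z_i^{-1}$. Their complex is a direct summand of ours, which is a direct summand of the non-alternating complex. So all three have the same homology.)
\item[(C2)] $CH^1(F,n)=0$ for $n\ne1$ \cite[Theorem 6.1]{Bl86}. Sending a symbol to the point with the same coordinates gives $K^M_m(F)\cong CH^m(F,m)$ \cite{NS,To}.
\item[(C3)] If $U$ is open in a quasi-projective variety $X$, then the restriction $\N^m_*(X)\to\N^m_*(U)$ has acyclic cokernel \cite[Theorem 0.1]{Bl94}; see \cite{Pa} for a cubical treatment.
\item[(C4)] A class in $CH^m(k(s),n)$ whose residues vanish at all $a\in k$ is constant. This follows from (C3) and homotopy invariance \cite[Theorem 2.1]{Bl86}.
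\end{enumerate}
Finally, $\N^m_*(F)$ is the space of Galois invariants in $\N^m_*(\ol F)$. Hence
\begin{equation}\label{eq:descent}
CH^m(F,n)=CH^m(\ol F,n)^{\Gal(\ol F/F)}.
\end{equation}

\subsection{Negligible cycles}

For $a,b\in F^\times\setminus\{1\}$, let $\mu(a,b)\subset\square^2$ be the curve
$$z_1(z_2-a)(z_2-b)=(z_2-ab)(z_2-1).$$
It avoids the four vertices, so it is admissible, and $d\mu(a,b)=(ab)-(a)-(b)$. The proof of the next lemma follows \cite{Bo}.

\begin{lemma}\label{lem:M}
Let $m\geq1$. Then $\N^m_m(k)/dM_m(k)=\Lambda^mk^\times$, and every closed element of $M_m(k)$ is a boundary. Consequently there is an exact sequence
\begin{equation}\label{eq:four}
0\to CH^m(k,m+1)\to D_m(k)\xrightarrow{d}\Lambda^mk^\times\to K^M_m(k)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The complex $\N^1_*(k)$ starts in degree $1$, and its only homology is $k^\times$ in that degree. So its $m$-th graded symmetric power $V_*$ starts in degree $m$, and its only homology is $\Lambda^mk^\times$ in that degree. Consider the product map $V_*\to\N^m_*(k)$. It is bijective in degree $m$, since all closed points are rational. In degree $m+1$ its image is $M_m(k)$. This gives the first claim. Any preimage in $V_{m+1}$ of a closed element of $M_m(k)$ is closed, hence exact. This gives the second claim, and \eqref{eq:four} follows from (C2).
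\end{proof}

Note that $D_1=0$. For $c\in k^\times$ put $[Z]\cdot c=[Z\times(c)]$. For $Z\in\N^m_{m+1}(k)$, the cycle $Z\times d\mu(a,b)$ agrees, up to sign and a boundary, with the negligible cycle $dZ\times\mu(a,b)$. So this product makes $\bigoplus_mD_m(k)$ a module over $\Lambda^*k^\times$.

\section{Residues of cycles}\label{sec:res}

In this section $F$ is a finitely generated extension of $k$, and $v$ is the valuation of a prime divisor on a normal model of $F$. We write $\OO$ for its ring, $\kappa$ for its residue field and $\pi$ for a uniformizer.

\subsection{Good reduction}

\begin{definition}
An admissible cycle $Z$ over $F$ is \emph{extendable} if its closure $\cl Z$ in $\square^n_\OO$ is admissible. It has \emph{good reduction} if the closure of each component meets the closed fibre $\square^n_\kappa$ in an admissible cycle. In that case $Z_v$ denotes the intersection of $\cl Z$ with the closed fibre.
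\end{definition}

If $Z$ has good reduction, then it is extendable and the faces of $\cl Z$ have no components in the closed fibre. So $dZ$ has good reduction too, and $(dZ)_v=d(Z_v)$.

Extendable cycles form a subcomplex $\N'\subset\N^m_*(F)$. By (C3) and a passage to the limit, this inclusion is a quasi-isomorphism. For an extendable $Z$ on $\square^n$ put
$$\partial_vZ=(-1)^{n-1}\bigl(d\cl Z-\cl dZ\bigr)\in\N^{m-1}_{n-1}(\kappa).$$
This map commutes with $d$ and induces the usual residue on higher Chow groups. Every point $(f)$ of $\square^1$ is extendable, and $\partial_v(f)=v(f)$.

Suppose that $Y$ has good reduction and $Z$ is extendable. Then $\cl(Y\times Z)=\cl Y\times_\OO\cl Z$ is admissible by a count of dimensions, and the Leibniz rule gives
\begin{equation}\label{eq:product}
\partial_v(Y\times Z)=Y_v\times\partial_vZ .
\end{equation}

In a finite extension of $F$, the map $\partial_v$ is multiplied by the ramification index. Dividing by that index and passing to the limit, we obtain all of the above over $\ol F$, for any extension of $v$. We need three examples.
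\begin{enumerate}
\item[(E1)] A point is extendable if and only if some coordinate reduces to $1$ or at most one coordinate is not a unit.
\item[(E2)] If $a,b$ are units, then $\mu(a,b)$ has good reduction, because its equation takes unit values at the four vertices.
\item[(E3)] The curve $\rho(a)$ meets only the face $z_3=0$, so it is admissible and $d\rho(a)=(a,1-a)$. If $v(a)\ge0$, it has good reduction $\rho(\bar a)$, where $\rho(0):=0$. For a unit $a$ this is clear from the parametrization. For $v(a)>0$, the equations $z_1+z_2=1$ and $z_1(1-z_3)=a$ force $z_2=1$ or $z_3=1$ on the closed fibre, so the reduction is empty.
\end{enumerate}

\subsection{The residue map is well-defined}

\begin{proposition}\label{prop:res}
For $m\ge2$ there is a unique map $\partial_v\colon D_m(\ol F)\to D_{m-1}(\ol\kappa)$ such that $\partial_v[Z]=[\partial_vZ]$ for every extendable $Z$.
\end{proposition}

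\begin{proof}
We work over $\ol F$. Choose a basis of $\ol F^\times\otimes\Q$ consisting of $\pi$ and of units. Call a point \emph{basic} if its coordinates are distinct elements of this basis. Basic points are extendable, and up to the order of coordinates they give a basis of $\Lambda^m\ol F^\times$.

Every class has an extendable representative. Indeed, by Lemma \ref{lem:M} we can choose a representative $Z$ such that $dZ$ is a combination of basic points. Since $\N^m_*/\N'$ is acyclic, $Z$ is then extendable up to a boundary.

Let $M'$ be the space of extendable $Z\in M_m$ with $\partial_vZ\in M_{m-1}$. We claim that modulo $dM'$ every extendable point $(a_1,\dots,a_m)$ is a combination of basic points.

Suppose first that some coordinate reduces to $1$, say $a_1$. The curves in $(a_1)\times M_{m-1}$ have empty reduction, so they lie in $M'$. Using them, we may assume by Lemma \ref{lem:M} that $(a_2,\dots,a_m)$ is basic. Thus, by (E1), in all cases we may assume that $a_1,\dots,a_{m-1}$ are units.

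By (E2) and \eqref{eq:product}, the curve $\mu(u,u')\times(u_2,\dots,u_{m-1},f)$ lies in $M'$ whenever $u,u',u_i$ are units. This allows us to expand the first $m-1$ coordinates in the basis. The difference between $(a_m)$ and its expansion is a boundary. Since $\N'$ is a quasi-isomorphic subcomplex, it equals $dY$ with $Y\in\N^1_2$ extendable. We have $\partial_vY\in\N^0_1=0$, so $(u_1,\dots,u_{m-1})\times Y\in M'$ by \eqref{eq:product}. This allows us to expand the last coordinate, and the claim is proved.

Now let $Z$ be extendable with $[Z]=0$. Then $dZ$ vanishes in $\Lambda^m\ol F^\times$, so by the claim $dZ=dZ'$ with $Z'\in M'$. By \eqref{eq:four} the closed cycle $Z-Z'$ is a boundary, and hence it is a boundary in $\N'$. Therefore $[\partial_vZ]=[\partial_vZ']=0$.
\end{proof}

For $y\in D_m(\ol F)$ put $\spe_v(y)=\partial_v(y\cdot\pi)$. As for $P_m$, the maps $\partial_v$ and $\spe_v$ send $\wh D_*(F)$ to $\wh D_*(\kappa)$. If $Y$ has good reduction, then \eqref{eq:product} gives
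\begin{equation}\label{eq:good}
\partial_v([Y]\cdot f)=v(f)[Y_v],\qquad \spe_v[Y]=[Y_v].
\end{equation}
In particular, a constant specializes to itself.

\subsection{Rescaling}

The coordinates $w_i=z_i/(z_i-1)$ identify $\square^n$ with affine space, and the faces with $w_i=0,1$. Let $Z$ be an admissible cycle over a field $E$. Let $t$ be $0$, $1$ or transcendental over $E$. Denote by $Z\resc t$ the pullback of $Z$ along
$$(w_1,w_2,\dots,w_n)\mapsto(tw_1,w_2,\dots,w_n).$$
Thus $Z\resc1=Z$, and $Z\resc0=\square\times\partial_{1,0}Z$ is degenerate. For transcendental $t$ the cycle $Z\resc t$ is admissible over $E(t)$, because the hyperplane $w_1=t$ meets every subvariety defined over $E$ properly. Rescaling preserves degenerate cycles, and it preserves the form $Y\times(c_2,\dots,c_m)$.

\begin{lemma}\label{lem:rescale}
Let $F=E(t)$, where $E$ is $k$ or $k(s)$. Let $\OO_0=\OO\cap E$, and let $Z$ be an admissible cycle over $E$ with good reduction $Z_0$ over $\OO_0$. (If $\OO_0=E$, this just means $Z_0=Z$.) Suppose that $t\in\OO$, and that $\bar t$ is $0$, $1$ or transcendental over the residue field of $\OO_0$. Then $Z\resc t$ has good reduction at $v$, equal to $Z_0\resc{\bar t}$.
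\end{lemma}

\begin{proof}
We may assume that $Z$ is irreducible. Rescaling by $t$ defines a morphism of regular schemes $\varphi\colon\square^n_\OO\to\square^n_{\OO_0}$. The set $\varphi^{-1}(\cl Z)$ meets the closed fibre in the support of the admissible cycle $Z_0\resc{\bar t}$. So $\varphi^*(\cl Z)$ is defined and has no component in the closed fibre. Hence it is the closure of $Z\resc t$. Its reduction is $Z_0\resc{\bar t}$ by the functoriality of pullbacks.
\end{proof}

\section{The map $\T$ is well-defined}\label{sec:T}

\begin{proposition}\label{prop:T}
Over algebraically closed fields, $\T\colon P_m\to D_m$ is well-defined and $d\T=\delta$. It commutes with multiplication by field elements, with $\partial_v$, and hence with $\spe_v$.
\end{proposition}

\begin{proof}
Put $r(a)=[\rho(a)]\in D_2$ and $r(0)=r(\infty)=0$. Let $f_i\in k(s)^\times$ satisfy $\sum n_i\delta\{f_i\}=0$. Then $\sum n_ir(f_i)$ lies in $CH^2(k(s),3)$, by \eqref{eq:four} and \eqref{eq:descent}. Its residues lie in $CH^1(k,2)=0$, so it is constant by (C4). By (E3) and \eqref{eq:good}, the sum $\sum n_ir(f_i(a))$ therefore takes the same value at all $a\in k$ where no $f_i$ has a pole.

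Apply this to $\{s^2\}-2\{s\}-2\{-s\}$ at $s=0$ and $s=1$. We get $r(1)=-2r(-1)$. Applied to $\{s\}+\{1/s\}$, it gives $r(a)+r(1/a)=2r(1)=2r(-1)$. Hence $r(1)=0$ and $r(1/a)=-r(a)$.

In the five-term relation we may assume that all $x_i$ are finite. Replace $x_5$ by $s$ and evaluate at $s=x_4$. Three terms become $\pm r(1)=0$, and the other two cancel. So $r$ satisfies the five-term relation, and by the module structure we get a map $B_2(k)\otimes\Lambda^{m-2}k^\times\to D_m(k)$.

It remains to kill $\{a\}\otimes a$. Following \cite{BK}, consider the surface in $\square^5$ parametrized by
$$(x,\ 1-x,\ 1-y/x,\ y,\ 1-a/y).$$
On it $z_4\ne0,\infty$, by (E3) and the equation $z_4(1-z_5)=a$. So among the faces of codimension one it meets only $z_3=0$ and $z_5=0$, and it meets their intersection in one point. Thus it is admissible. The first face is the curve $(y,1-y,y,1-a/y)$, which vanishes by alternation. The second is $\rho(a)\times(a)$. Hence $r(a)\cdot a=0$, and $\T$ is well-defined. The equality $d\T=\delta$ follows from (E3).

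For any $a$ and $v$, the class $r(a)$ is represented by a cycle with good reduction whose reduction represents $r(\bar a)$: take $\rho(a)$ if $v(a)\ge0$, and $-\rho(1/a)$ otherwise. Comparing \eqref{eq:resP} with \eqref{eq:good}, we get $\partial_v\T=\T\partial_v$ for $m\geq3$. For $m=2$ both sides are zero.
\end{proof}

\section{Specialization at a corner}\label{sec:corner}

The two ways of specializing an element over $k(s,t)$ to the origin may give different results, as the symbol $\{s/(s+2t)\}$ shows. The next lemma gives a condition under which they agree. For coprime $p,q>0$, let $v_{p,q}$ be the monomial valuation of $k(s,t)$ that takes the value $p$ on $s$ and $q$ on $t$. Its residue field is $k(s^q/t^p)$.

\begin{lemma}\label{lem:corner}
Let $\gamma\in\wh P_m(k(s,t))$. Suppose that the specialization of $\gamma$ at every $v_{p,q}$ is constant, for every choice of uniformizer. Then
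$$(\gamma|_{s=0})|_{t=0}=(\gamma|_{t=0})|_{s=0}.$$
\end{lemma}

\begin{proof}
Write $\gamma$ as a combination of symbols. Choose a nonzero $g\in k[s,t]$ and a finite \'etale $k[s,t,1/g]$-algebra $A\subset\ol{k(s,t)}$ in which all entries of these symbols are units.

Subdivide the positive quadrant into unimodular cones that refine the normal fan of the Newton polygon of $g$, see \cite[Section 2.6]{Fu}. The corresponding toric blow-up of the plane contains a chain of curves $C_0,C_1,\dots,C_r$. The end curves are the strict transforms of $s=0$ and $t=0$. The inner curves are projective lines, with valuations of the form $v_{p,q}$.

For a node $e$ of the chain lying on $C_i$, specialize $\gamma$ first to $C_i$ and then to $e$, using monomials in $s^{\pm1},t^{\pm1}$ as uniformizers. Call the result $\gamma(C_i,e)\in P_m(k)$. It does not depend on the monomials chosen, since the composite specialization sends every monomial to $1$. On an inner curve the values at the two nodes agree by hypothesis. So it suffices to prove that $\gamma(C_i,e)=\gamma(C_{i+1},e)$ for $e=C_i\cap C_{i+1}$.

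At $e$ there are monomial coordinates $\xi,\eta$ with $C_i=\{\xi=0\}$ and $C_{i+1}=\{\eta=0\}$. By the choice of the subdivision, $g$ is a monomial times a unit of $k[[\xi,\eta]]$. By Abhyankar's lemma \cite[XIII, 5.3]{SGA}, a finite \'etale cover of $\Spec k[[\xi,\eta]][1/\xi\eta]$ is split by adjoining $N$-th roots of $\xi$ and $\eta$, for some $N$. So $A$ embeds over $k[s,t]$ into
$$k[[\xi^{1/N},\eta^{1/N}]][1/\xi\eta].$$
Each entry $f$ becomes a unit of this ring. Hence $f=\xi^\alpha\eta^\beta h$, where $h$ is an invertible power series.

Since $\gamma$ is Galois invariant, we may compute its specializations with the $\xi$-adic and $\eta$-adic valuations of this ring. In either order, a wedge factor $f$ goes to $h(0,0)$. In either order, a symbol $\{f\}$ goes to $\{h(0,0)\}$ if $\alpha=\beta=0$, and to $0$ otherwise. So the two results agree.
\end{proof}

\section{The proof of the main result}\label{sec:main}

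\begin{theorem}\label{th:closed}
For every algebraically closed field $k$ and every $m\geq1$, the map $\T\colon P_m(k)\to D_m(k)$ is bijective.
\end{theorem}

We argue by induction on $m$. For $m=1$ both spaces are zero. In the next three subsections $m\ge2$, and the theorem is assumed in weight $m-1$.

\subsection{Lifting of paths}

\begin{lemma}\label{lem:paths}
\begin{enumerate}
\item Every $y\in\wh D_m(k(s))$ is the sum of a constant and an element $\T\beta$ with $\beta\in\wh P_m(k(s))$.
\item If $\beta\in\wh P_m(k(s))$ and $\T\beta=0$, then $\beta$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{eq:four}, $dy$ vanishes in Milnor $K$-theory. So $dy=\delta\beta_0$, and after averaging we may take $\beta_0\in\wh P_m(k(s))$. By \eqref{eq:four} and \eqref{eq:descent}, $y-\T\beta_0$ lies in $CH^m(k(s),m+1)$. By induction its residue at $a\in k$ equals $\T x_a$ for a unique $x_a\in H_{m-1}(k)$, and almost all $x_a$ vanish. Put
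$$\beta=\beta_0+\sum_{a\in k}x_a\cdot(s-a).$$
Then $y-\T\beta$ is a class in $CH^m(k(s),m+1)$ without finite residues. It is constant by (C4).

2. We have $\delta\beta=d\T\beta=0$, so $\beta\in H_m(k(s))$ by Corollary \ref{cor:descent}. The residues of $\beta$ are killed by $\T$, so they vanish by induction. By Theorem \ref{th:Rudenko}, $\beta$ is constant.
\end{proof}

\subsection{The map $\T$ is surjective}

Let $Z$ be an admissible curve in $\square^{m+1}_k$. By Lemma \ref{lem:paths}, $[Z\resc s]=\T\beta+c$ with $c$ constant. By Lemma \ref{lem:rescale} and \eqref{eq:good}, the left side specializes to $[Z]$ at $s=1$ and to $0$ at $s=0$. Hence
$$[Z]=\T(\beta|_{s=1}-\beta|_{s=0}).$$
So $\T$ is surjective in weight $m$ over every algebraically closed field. Taking invariants, we see that $\T\colon\wh P_m(F)\to\wh D_m(F)$ is surjective for every field $F$.

\subsection{The map $\T$ is injective}

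Let $x=\sum n_i\{a_i\}\otimes c_i\in P_m(k)$ satisfy $\T x=0$. Here $a_i\in k\setminus\{0,1\}$, and each $c_i$ is an $(m-2)$-tuple of elements of $k^\times$, regarded as a wedge product or as a point. There are then an admissible cycle $W$ and a combination $Z$ of negligible curves such that
$$\alt\Bigl(\sum n_i\,\rho(a_i)\times c_i-dW-Z\Bigr)$$
is degenerate.

\medskip\noindent\emph{The loop.} Over $k(s)$ put
$$\beta=\sum n_i\{sa_i\}\otimes c_i,\qquad
Y=\alt\Bigl(\sum n_i\,\rho(sa_i)\times c_i-d(W\resc s)-Z\resc s\Bigr).$$
Then $\beta|_{s=0}=0$ and $\beta|_{s=1}=x$. Since $Z\resc s$ is negligible, $[Y]=\T\beta$. By (E3) and Lemma \ref{lem:rescale}, the cycle $Y$ has good reduction at $s=0$ and at $s=1$, and both reductions are degenerate.

\medskip\noindent\emph{The square.} By surjectivity, choose $\gamma\in\wh P_m(k(s,t))$ with $\T\gamma=[Y\resc t]$. Consider the valuations of the three sides $s=0$, $s=1$, $t=0$. Consider also, for $\varepsilon,\varepsilon'\in\{0,1\}$, the valuations $v_{p,q}$ in the coordinates $s-\varepsilon$, $t-\varepsilon'$. By Lemma \ref{lem:rescale}, at each of these valuations $v$ the cycle $Y\resc t$ has good reduction. This reduction is degenerate: it is either $Y\resc0$ or a rescaling of one of the two degenerate reductions of $Y$. Thus
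$$\T(\spe_v\gamma)=\spe_v[Y\resc t]=0 .$$
The residue field of $v$ is a field of rational functions in one variable over $k$. So $\spe_v\gamma$ is constant, by Lemma \ref{lem:paths}.

On the fourth side $t=1$, the reduction of $Y\resc t$ is $Y$. Hence $\T(\gamma|_{t=1}-\beta)=0$, and $\gamma|_{t=1}-\beta$ is constant as well.

\medskip\noindent\emph{The corners.} By Lemma \ref{lem:corner}, the two iterated specializations of $\gamma$ agree at each corner $(s,t)=(\varepsilon,\varepsilon')$. Denote their common value by $\gamma(\varepsilon,\varepsilon')$. Since $\gamma$ is constant along three sides,
$$\gamma(0,1)=\gamma(0,0)=\gamma(1,0)=\gamma(1,1).$$
The fourth side now gives
$$x=\beta|_{s=1}-\beta|_{s=0}=\gamma(1,1)-\gamma(0,1)=0 .$$
This completes the induction and proves Theorem \ref{th:closed}.\qed

\subsection{The proof of Theorem \ref{th:second}}

For an algebraically closed field, the theorem follows from Lemma \ref{lem:M}, Proposition \ref{prop:T} and Theorem \ref{th:closed}. Let $F$ be arbitrary.

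A closed element of $M_m(F)$ is a boundary over $\ol F$ by Lemma \ref{lem:M}, and hence over $F$ by \eqref{eq:descent}. So dividing by $M_m(F)$ and $dM_m(F)$ does not change cohomology. Therefore the cohomology groups of $\widetilde\N(F,m)$ are $CH^m(F,m+1)$ and $CH^m(F,m)$.

The curves $\mu(a,b)\times(c_2,\dots,c_m)$ show that $\T$ is well-defined in degree $m$. Take a combination of symbols that vanishes in $P_m(F)$. By (E3), its image in $D_m(F)$ is closed, so it is an element of $CH^m(F,m+1)$. This element vanishes over $\ol F$ by Proposition \ref{prop:T}, and so it is zero by \eqref{eq:descent}. Thus $\T$ is a morphism of complexes.

On cohomology in degree $m$, it is the isomorphism $K_m^M(F)\cong CH^m(F,m)$ of (C2). In degree $m-1$, by Corollary \ref{cor:descent} and \eqref{eq:descent}, it is obtained by taking Galois invariants in the isomorphism $H_m(\ol F)\cong CH^m(\ol F,m+1)$. This proves Theorem \ref{th:second}, and with it Theorem \ref{th:first}.\qed

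\begin{remark}
In \cite{Bo}, the curve $Y$ in the definition of a negligible cycle is required to have coordinate functions with disjoint divisors. The curves $\mu(a,b)$ satisfy this condition. Over an algebraically closed field their products with points already give all of $dM_m$, so by Lemma \ref{lem:M} the two definitions yield the same complex $\widetilde\N$. Over an arbitrary field, the argument above uses only that $M_m(F)$ contains these products and is contained in $M_m(\ol F)$. Hence Theorem \ref{th:second} holds with either definition.
\end{remark}

\end{document}
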